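\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Random almost perfect matchings in arbitrary regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how close to perfect a random matching in a regular graph can be before the structure of the graph affects its edge probabilities. Let $G$ be any $d$-regular graph on $n$ vertices and let $M$ be a uniformly chosen matching which leaves exactly $sn$ vertices uncovered, where $C/d\le s\le 1/2$. We prove that every edge lies in $M$ with probability $(1+O(1/(sd)))(1-s)/d$, and that the number of edges of $M$ in a fixed sparse set is asymptotically Poisson distributed when $sd\to\infty$. We assume no expansion and no relation between $n$ and $d$. Both the error term and the threshold $1/d$ are best possible. We also extend the theorem of Kahn and Kim on uniformly chosen matchings from regular graphs to all graphs, with an optimal error term. The proofs combine matrix scaling with a telescoping identity for the Green's function of a random walk.
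\end{abstract}

\maketitle

\section{Introduction}

Kahn and Kim~\cite{KK} proved that a uniformly chosen matching in a $d$-regular graph misses each given vertex with probability $(1+o_d(1))d^{-1/2}$, whatever the graph looks like. For perfect matchings there is no such universality. A bridge is an obvious obstruction, and even regular bipartite graphs may have an edge which lies in all but an exponentially small proportion of the perfect matchings~\cite{ACFK}. Granet and Joos~\cite{GJ} recovered universality under structural assumptions. In a regular robust expander of linear degree, each edge lies in a uniformly chosen perfect matching with probability $(1+o(1))d^{-1}$, and the size of the intersection with a fixed matching obeys a Poisson law. This answered questions of Spiro and Surya~\cite{SS}.

Thus the structure of the graph is irrelevant when about a $d^{-1/2}$ proportion of the vertices is uncovered, and it can be decisive when no vertex is uncovered. Where does the change occur? Our main result shows that universality persists in \emph{every} regular graph until the uncovered proportion is of order $d^{-1}$.

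All graphs are finite and simple. Let $\cM_k(G)$ be the set of matchings of $G$ with exactly $k$ edges, and write $M\sim U(\cM_k(G))$ if $M$ is uniformly distributed on this set.

\begin{thm}\label{thm:edge}
There is an absolute constant $C$ with the following property. Let $G$ be a $d$-regular graph on $n$ vertices and let $k$ be an integer such that $s:=1-2k/n$ satisfies $C/d\le s\le 1/2$. Let $M\sim U(\cM_k(G))$. Then every edge $e$ and every vertex $v$ of $G$ satisfy
\[
\bP[e\in M]=\Big(1\pm\frac{C}{sd}\Big)\frac{1-s}{d}
\qquad\text{and}\qquad
\bP[v\notin V(M)]=s\pm\frac Cd .
\]
\end{thm}

In particular, all edges are asymptotically equally likely as soon as $sd\to\infty$. This is sharp. In Section~\ref{sec:sharp} we exhibit edges whose relative deviation is of order $1/(sd)$, so the conclusion fails when $sd$ is a large constant.

In the same range, any bounded number of disjoint edges appear asymptotically independently (see Lemma~\ref{lm:fixed}). This leads to a Poisson law. We write $d_{\rm TV}$ for the total variation distance.

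\begin{thm}\label{thm:poisson}
Consider a sequence of instances of Theorem~\ref{thm:edge} with $sd\to\infty$. Let $N$ be a subgraph of $G$ with $O(d)$ edges and maximum degree $o(d)$. Then
\[
d_{\rm TV}\Big(|M\cap E(N)|,\ \Po\big((1-s)e(N)/d\big)\Big)\to0 .
\]
\end{thm}

Suppose that $d$ is linear in $n$, as in~\cite{GJ}. Then $N$ can be any matching or any spanning subgraph of bounded degree, and $sd\to\infty$ just means that $n-2k\to\infty$. So the conclusions of Granet and Joos hold in all dense regular graphs once the number of uncovered vertices tends to infinity, however slowly. Our theorems do not cover perfect matchings themselves, where some structural assumption is unavoidable.

The method also removes the regularity assumption from the theorem of Kahn and Kim. For every graph $G$, the equations
\begin{equation}\label{eq:intro}
t_v\Big(1+\sum_{u\in N_G(v)}t_u\Big)=1\qquad(v\in V(G))
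\end{equation}
have a unique positive solution (see Section~\ref{sec:weighted}).

\begin{thm}\label{thm:all}
Let $G$ be any graph, let $t$ be the positive solution of \eqref{eq:intro}, and let $\tau:=\max_v t_v\le1$. Let $M$ be chosen uniformly among all matchings of $G$. Then every vertex $v$ and every edge $uv$ satisfy
\[
\bP[v\notin V(M)]=e^{O(\tau)}\,t_v
\qquad\text{and}\qquad
\bP[uv\in M]=e^{O(\tau)}\,t_ut_v,
\]
where the implicit constants are absolute.
\end{thm}

For a $d$-regular graph this gives $\bP[v\notin V(M)]=d^{-1/2}+O(d^{-1})$, and the error term is attained by $K_{d,d}$.

The point of these results is that they hold at every vertex and every edge. Global quantities, such as the number of matchings of a given size or the expected size of a random matching, are well understood; see for example Csikv\'ari~\cite{Cs} and Davies, Jenssen, Perkins, and Roberts~\cite{DJPR}. Such estimates do not control a single vertex. Indeed, for regular linear hypergraphs Lee showed that the analogue of the Kahn--Kim theorem is false~\cite{Lee1}, although it holds on average when the degree is polynomial in the order~\cite{Lee2}.

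\bigskip

Let us outline the proof. We work with a weighted random matching and fix its size only at the end. The probability that $v$ is uncovered satisfies a classical recursion, which explores paths from $v$ and deletes their vertices. The relevant paths have length about $1/s$, so we can afford a relative error of $O(1/d)$ per step. However, deleting a single vertex may already change the probabilities around it by a factor $1+\Theta(1/(sd))$. We must therefore show that these changes cancel.

To do so, we rescale the weights after every two deletions so that they again form a fractional matching. The change in the scaling factors is governed by the Green's function of a random walk, up to errors which are bounded by quantities resembling effective resistances (see Lemma~\ref{lm:perturb}). Without expansion these resistances need not be small enough. The key idea is to compute the scaling with the current vertex \emph{counted twice}. A telescoping identity then produces the same resistances with a favourable sign, and they absorb the errors (see Lemma~\ref{lm:step}). Along some paths the scaling factors drift far from their initial values. There we increase the vertex weights by a constant factor and apply the theorem inductively to the remaining graph. This avoids any logarithmic loss.

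\bigskip

The recursion goes back to Heilmann and Lieb~\cite{HL} and Godsil~\cite{God}. The idea of analysing it through convexity and a random walk is due to Kahn and Kim~\cite{KK}. The solution of \eqref{eq:intro} is the usual mean-field approximation, and Yin and Zhang~\cite{YZ} recently used it as a reference point for the recursion in a counting algorithm. What is new here is the cancellation obtained from the doubled vertex and the induction which makes the estimate uniform up to the threshold.

\section{Proof}

We first state a theorem on weighted graphs (Theorem~\ref{thm:weighted}). We then study how the scaling factors respond to a local change (Lemma~\ref{lm:perturb}) and use this to analyse the recursion (Lemma~\ref{lm:step}). Theorems~\ref{thm:edge}--\ref{thm:all} are derived in Section~\ref{sec:derive}.

We write $f\lesssim g$ for $f\le Cg$ with an absolute constant $C$. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise. We denote by $\one_A$ the indicator vector of a set $A$ and put $\delta_v:=\one_{\{v\}}$. Products, functions, and inequalities of vectors are taken coordinatewise.

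\subsection{Weighted graphs}\label{sec:weighted}

A \emph{weighted graph} $(x,s)$ on a finite set $V$ consists of a symmetric non-negative matrix $x$ with zero diagonal and a positive vector $s$. For $A\subseteq V$ and $v\in A$, let
\[
Z(A):=\sum_{M}\ \prod_{yz\in M}x_{yz}\prod_{y\in A\setminus V(M)}s_y
\qquad\text{and}\qquad
p(A,v):=\frac{Z(A-v)}{Z(A)},
\]
where $M$ ranges over the matchings of the complete graph on $A$. Splitting the sum according to the partner of $v$ gives
\begin{equation}\label{eq:rec}
\frac1{p(A,v)}=s_v+\sum_{u\in A-v}x_{vu}\,p(A-v,u).
\end{equation}

We call $(x,s)$ \emph{$\eps$-fine} if $s_y+\sum_zx_{yz}=1$ for all $y\in V$ and at least one of the following holds:
\begin{itemize}
\item[(F1)] $x_{yz}\le\eps\min_{v}s_v$ for all $y,z\in V$;
\item[(F2)] $x_{yz}\le \eps s_y$ and $x_{yz}\le s_ys_z$ for all $y,z\in V$.
\end{itemize}
In both cases $x$ is a fractional matching with slack $s$, and $x_{yz}\le\eps\min\{s_y,s_z\}$.

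\begin{thm}\label{thm:weighted}
There is an absolute constant $\eps_0>0$ such that every $\eps$-fine weighted graph on $V$ and every $T\subseteq V$ with $\eps|T|\le\eps_0$ satisfy
\[
\frac{Z(V\setminus T)}{Z(V)}=\exp\big(O(\eps|T|^2)\big).
\]
\end{thm}

Let $(x,s)$ be any weighted graph and let $a\in\{0,1,2\}^V$, which we view as a vector of multiplicities. The \emph{scaling} of $a$ is the positive vector $t$ with
\begin{equation}\label{eq:scaling}
t_y\Big(s_y+\sum_{z\in V}x_{yz}a_zt_z\Big)=1\qquad\text{for all }y\in V.
\end{equation}
It exists by Brouwer's theorem, applied on the box $\prod_y[0,1/s_y]$, and it is unique by the case $K=1$ of Lemma~\ref{lm:compare}(i) below. We associate with $a$ the quantities
\[
X_{yz}:=t_yx_{yz}t_z,\qquad S_y:=t_ys_y,\qquad P_{yz}:=X_{yz}a_z .
\]
Then \eqref{eq:scaling} reads $S_y+\sum_zP_{yz}=1$. Replacing $(x,s)$ by $(X,S)$ multiplies $Z(A)$ by $\prod_{y\in A}t_y$, and so it divides $p(A,v)$ by $t_v$. We say that $a$ is \emph{$\eta$-light} if $X_{yz}\le\eta S_y$ for all $y,z\in V$.

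\begin{lm}\label{lm:compare}
The following hold in every weighted graph.
\begin{enumerate}
\item[(i)] If each $s_y$ is multiplied by a factor in $[1/K,K]$, then each $p(A,v)$ and each $t_y$ is multiplied by a factor in $[1/K,K]$.
\item[(ii)] Let $a,a'$ have scalings $t,t'$. If $a$ is $\eta$-light and $\gamma:=\eta\sum_y|a'_y-a_y|\le1/2$, then $\|\log(t'/t)\|_\infty\le2\gamma$.
\end{enumerate}
\end{lm}

\begin{proof}
The statement about $p(A,v)$ follows from \eqref{eq:rec} by induction on $|A|$. For the other statements, let $t'$ be the new scaling, put $\psi:=\log(t'/t)$, and choose $y$ such that $m:=|\psi_y|$ is maximal.

In (i) we have $e^{-\psi_y}=cS_y+\sum_zP_{yz}e^{\psi_z}$ for some $c\in[1/K,K]$. Depending on the sign of $\psi_y$, this gives $e^m\le KS_y+(1-S_y)e^m$ or $e^{-m}\ge S_y/K+(1-S_y)e^{-m}$. In both cases $e^m\le K$.

In (ii) we have $e^{-\psi_y}=S_y+\sum_zX_{yz}a'_ze^{\psi_z}$ and $\sum_zX_{yz}a'_z=1-(1\pm\gamma)S_y$. The same two cases give $e^m\le(1-\gamma)^{-1}$ and $e^m\le1+\gamma$, respectively.
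\end{proof}

\subsection{Random walks}

Fix $a\in\{0,1,2\}^V$. The matrix $P$ describes a random walk which is killed at $y$ with probability $S_y>0$. As the walk is eventually killed, we have
\begin{equation}\label{eq:killed}
\sum_{j\ge0}P^jS=\one_V .
\end{equation}
Moreover, $P$ is self-adjoint for the form $\langle f,g\rangle:=\sum_ya_yf_yg_y$. We put $\|f\|_1:=\sum_y a_y|f_y|$ and
\[
\cD(f):=\langle f,(I+P)f\rangle=\sum_ya_yS_yf_y^2+\frac12\sum_{y,z}a_yP_{yz}(f_y+f_z)^2\ge0 .
\]
Define the matrices
\[
W:=(I+P)^{-1}X=\sum_{j\ge0}(-P)^jX\qquad\text{and}\qquad\Gamma:=PW=X-W .
\]
Each $P^jX$ is symmetric, and hence so are $W$ and $\Gamma$. For $\xi\in\bR^V$, write $\Gamma(\xi):=\xi^{\top}\Gamma\xi$. Then $\Gamma(\xi)=\langle X\xi,W\xi\rangle=\cD(W\xi)\ge0$. Since $\xi^\top Pf=\langle (I+P)W\xi,f\rangle$, the Cauchy--Schwarz inequality for $\cD$ yields
\begin{equation}\label{eq:CS}
|\xi^\top Pf|^2\le\Gamma(\xi)\,\cD(f).
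\end{equation}
The number $\Gamma(\delta_y+\delta_z)$ plays the role of an effective resistance between $y$ and $z$. Its average over one step of the walk is
\[
\rho_y:=\sum_zP_{yz}\,\Gamma(\delta_y+\delta_z)\ge0 .
\]
The last part of the next lemma says that these averages telescope along the walk.

\begin{lm}\label{lm:green}
Let $a$ be $\eta$-light and put $g_y:=\Gamma_{yy}$. Then all $y,z\in V$ satisfy
\begin{enumerate}
\item[(i)] $|W_{yz}|\le\eta$, $|\Gamma_{yz}|\le\eta$, and $\rho_y\le4\eta$;
\item[(ii)] $(P\Gamma)_{yz}=-\Gamma_{yz}+O(\eta S_y)$;
\item[(iii)] $\rho_y=(Pg)_y-g_y+O(\eta S_y)$.
\end{enumerate}
\end{lm}

\begin{proof}
Each column of $X$ is at most $\eta S$, so (i) follows from \eqref{eq:killed}. For (ii), note that $(I+P)\Gamma=PX$ and $0\le(PX)_{yz}=\sum_bX_{yb}P_{zb}\le\eta S_y$. Finally, $\rho_y=(1-S_y)g_y+(Pg)_y+2(P\Gamma)_{yy}$, which gives (iii).
\end{proof}

We now show that a local change $\Delta$ of the multiplicities changes $\log t$ by approximately $-W\Delta$. Throughout, primed quantities are those associated with $a'$.

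\begin{lm}\label{lm:perturb}
Let $\eta>0$ be sufficiently small. Let $a,a'\in\{0,1,2\}^V$, where $a$ is $\eta$-light and $\Delta:=a'-a$ satisfies $\sum_y|\Delta_y|\le4$. Put $\psi:=\log(t'/t)$ and
\[
\beta:=\eta\sum_{b\in\supp\Delta}S_b,\qquad
Q:=\Gamma(\Delta)+\beta+\sum_{b\in\supp\Delta}\min\{\rho_b,\rho'_b\}.
\]
Then
\begin{align}
\|\psi\|_\infty^2+\|\psi+W\Delta\|_\infty&\lesssim\eta Q,\label{eq:sup}\\
\langle S,\psi^2\rangle+\langle S,|\psi+W\Delta|\rangle&\lesssim Q.\label{eq:mass}
\end{align}
\end{lm}

\begin{proof}
Let $m:=\|\psi\|_\infty$ and $D:=\cD(\psi)$. By Lemma~\ref{lm:compare}(ii) we have $m\le8\eta$. As $X'_{yz}=X_{yz}e^{\psi_y+\psi_z}$ and $S'_y=S_ye^{\psi_y}$, the vector $a'$ is $2\eta$-light. Note also that $\beta\le4\eta$, and that $X_{yb}\le\beta$ for all $y\in V$ and $b\in\supp\Delta$.

Subtracting the equations \eqref{eq:scaling} for $a$ and $a'$, we obtain
\[
S_y(e^{\psi_y}-1)+\sum_zP_{yz}(e^{\psi_y+\psi_z}-1)+(X'\Delta)_y=0 .
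\]
We expand the exponentials to rewrite this as
\begin{equation}\label{eq:linear}
(I+P)\psi=-X\Delta-r,
\end{equation}
where
\[
r_y=((X'-X)\Delta)_y+O\Big(S_y\psi_y^2+\sum_zP_{yz}(\psi_y+\psi_z)^2\Big).
\]
Put $J_b:=\sum_zP_{bz}|\psi_b+\psi_z|\le2m$. Then
\begin{equation}\label{eq:r}
\|r\|_\infty\lesssim m^2+\beta m\qquad\text{and}\qquad\|r\|_1\lesssim D+\sum_{b\in\supp\Delta}J_b .
\end{equation}
In particular, \eqref{eq:linear} gives
\begin{equation}\label{eq:smooth}
\psi_y=-(P\psi)_y+O(\beta+m^2)\qquad\text{for all }y\in V.
\end{equation}
By \eqref{eq:CS} and Lemma~\ref{lm:green}(i), we have $|(P\psi)_y|^2\le\eta D$. Since $m$ is small, it follows that
\begin{equation}\label{eq:m}
m^2\lesssim\eta(D+\beta).
\end{equation}
Next we take the inner product of \eqref{eq:linear} with $\psi$. Using \eqref{eq:CS}, \eqref{eq:r}, and \eqref{eq:m}, we get
\[
D\le\sqrt{\Gamma(\Delta)D}+m\|r\|_1\le\sqrt{\Gamma(\Delta)D}+O(\eta D+\eta\beta).
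\]
Hence $D\lesssim\Gamma(\Delta)+\beta\le Q$. Consequently, $m^2\lesssim\eta Q$, $\|r\|_\infty\lesssim\eta Q$, and $\langle S,\psi^2\rangle\le D\lesssim Q$.

We claim that $J_b\lesssim Q$ for each $b\in\supp\Delta$. By \eqref{eq:smooth}, and by \eqref{eq:CS} with $\xi=\delta_b+\delta_z$,
\[
J_b\le\sqrt{\rho_bD}+O(\beta+m^2)\lesssim\rho_b+D+\beta .
\]
The same argument with the roles of $a$ and $a'$ exchanged shows that
\[
J'_b:=\sum_zP'_{bz}|\psi_b+\psi_z|\lesssim\rho'_b+\cD'(\psi)+\beta .
\]
The terms of $\cD'(\psi)$ which involve a vertex of $\supp\Delta$ sum to $O(m^2)$, and every other term is at most twice the corresponding term of $\cD(\psi)$. Thus $\cD'(\psi)\lesssim D+\beta$. Similarly, $P_{bz}\le2P'_{bz}$ for $z\notin\supp\Delta$ and $P_{bz}\le2\beta$ otherwise, so $J_b\lesssim J_b'+\beta$. Altogether $J_b\lesssim\min\{\rho_b,\rho'_b\}+D+\beta\lesssim Q$, as claimed. By \eqref{eq:r}, we conclude that $\|r\|_1\lesssim Q$.

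Finally, \eqref{eq:linear} gives $\psi+W\Delta=-(I+P)^{-1}r=-r+W(ar)$. Therefore $\|\psi+W\Delta\|_\infty\le\|r\|_\infty+\eta\|r\|_1\lesssim\eta Q$. Moreover, by self-adjointness and \eqref{eq:killed},
\[
\langle S,|\psi+W\Delta|\rangle\le\sum_{j\ge0}\langle S,P^j|r|\rangle=\|r\|_1\lesssim Q .\qedhere
\]
\end{proof}

\subsection{Ratio estimates}

A \emph{state} is a pair $(A,v)$ with $v\in A\subseteq V$. We associate with it the multiplicities
\[
a:=\one_A+\delta_v,
\]
together with the corresponding $t,X,S,P,\rho$, and we put $\varphi:=\log t$. Our aim is an upper bound on
\[
Y(A,v):=\frac{t_v}{p(A,v)} .
\]
The \emph{successors} of $(A,v)$ are the states $(A\setminus\{v,u\},w)$ with $u\in A-v$ and $w\in A\setminus\{v,u\}$. Given parameters $\eta,B,C$, define
\begin{align*}
\cE(A,v)&:=\eta\sum_{y\notin A}s_y+\eta\sum_{y\in A}s_y\varphi_y^2,\\
Y^*(A,v)&:=1+C\eta(2-S_v)+B\,\cE(A,v)-\rho_v .
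\end{align*}
The quantity $\cE$ measures how much the deletions have changed the weighted graph. The following lemma is our main tool.

\begin{lm}\label{lm:step}
For every $B\ge0$, there exist $C\ge1$ and $0<\eta_B\le1/C$ such that the following holds for all $0<\eta\le\eta_B$. Let $(A,v)$ be a state of a weighted graph such that $a$ is $\eta$-light. If $B>0$, assume also that $\|\varphi\|_\infty\le1$ and $\cE(A,v)\le1$. If $Y\le Y^*$ at every successor of $(A,v)$, then $Y(A,v)\le Y^*(A,v)$.
\end{lm}

\begin{proof}
We assume that $C\eta\le1$ and that $\eta$ is small in terms of $B$. No implicit constant below depends on $C$. Unprimed quantities refer to $(A,v)$ and primed quantities to the successor given by $(u,w)$. For this successor,
\[
\Delta=a'-a=\delta_w-\delta_u-2\delta_v=(\delta_u+\delta_w)-2(\delta_v+\delta_u),
\]
and we let $\psi,\beta,Q$ be as in Lemma~\ref{lm:perturb}. For a function $f$ of the successor, write
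\[
\sE[f]:=\sum_{u\in A-v}\ \sum_{w\in A\setminus\{v,u\}}P_{vu}P_{uw}f(u,w).
\]
Let $\kappa:=S_v+(PS)_v$ and $\bar\kappa:=\kappa+(P^2S)_v$. These are the probabilities that the walk from $v$ is killed within two and three steps, respectively. The only surviving walks of length two omitted from $\sE$ are those which return to $v$. As $P_{uv}=2X_{uv}\le2\eta S_v$, they have total weight at most $2\eta S_v$. In particular, $1-\kappa-2\eta S_v\le\sE[1]\le1-\kappa$.

Two applications of \eqref{eq:rec} give
\[
Y=S_v+\sum_{u\in A-v}P_{vu}\Big(S_u+\sum_{w\in A\setminus\{v,u\}}P_{uw}\frac{e^{\psi_w}}{Y'}\Big)^{-1}.
\]
The weights $S_u$ and $P_{uw}$ in the bracket sum to $1-P_{uv}$. So the Cauchy--Schwarz inequality bounds the inverse of the bracket by $(1-P_{uv})^{-2}(S_u+\sum_wP_{uw}e^{-\psi_w}Y')$. Hence
\begin{equation}\label{eq:jensen}
Y\le(1+O(\eta S_v))\big(\kappa+\sE[e^{-\psi_w}Y']\big).
\end{equation}
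Put $R:=2\rho_v+(P\rho)_v$ and $R':=\sE[\rho'_w]$. Since $\Gamma(\Delta)\le2\Gamma(\delta_u+\delta_w)+8\Gamma(\delta_v+\delta_u)$, we have
\begin{equation}\label{eq:EQ}
\sE[\beta]\lesssim\eta\bar\kappa\qquad\text{and}\qquad\sE[Q]\lesssim R+R'+\eta\bar\kappa .
\end{equation}

\begin{claim}\label{cl:gain}
We have $\sE[e^{-\psi_w}]\le1-\kappa-R+O(\eta(\bar\kappa+R+R'))$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{eq:sup} and $W=X-\Gamma$, we have $e^{-\psi_w}=1-(\Gamma\Delta)_w+O(\beta+\eta Q)$. Lemma~\ref{lm:green} implies that
\begin{align*}
\sE[(\Gamma\Delta)_w]&=\sE[g_w-\Gamma_{wu}-2\Gamma_{wv}]\\
&=(P^2g)_v-\sum_uP_{vu}(P\Gamma)_{uu}-2(P^2\Gamma)_{vv}+O(\eta\kappa)\\
&=(P^2g)_v+(Pg)_v-2g_v+O(\eta\kappa)\\
&=R+O(\eta\kappa),
\end{align*}
where the last three equalities use parts (i), (ii), and (iii), respectively. The claim follows from \eqref{eq:EQ}.
\end{proof}

\begin{claim}\label{cl:energy}
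If $B>0$, then $\sE[e^{-\psi_w}(\cE'-\cE)]\le O(\eta(\bar\kappa+R+R'))$.
\end{claim}

\begin{proof}[Proof of Claim]
As $\|\varphi\|_\infty\le1$, we have $s\le3S$. Let $h:=\one_As\varphi$, so that $|h|\le3aS$, and let $L:=\eta h^\top\psi$. Since $\varphi'=\varphi+\psi$, it follows from \eqref{eq:mass} that
\[
\cE'-\cE\le\eta(s_u+s_v)+2L+\eta\sum_{y\in A}s_y\psi_y^2\le2L+O(\beta+\eta Q).
\]
By the Cauchy--Schwarz inequality, $L^2\le\cE\cdot\eta\sum_{y\in A}s_y\psi_y^2\lesssim\eta Q$. Together with \eqref{eq:sup}, this gives $|\psi_wL|\lesssim\eta Q$. Put $f:=-\eta Wh$. Then \eqref{eq:mass} shows that $L=f^\top\Delta+O(\eta Q)$. Therefore
\[
e^{-\psi_w}(\cE'-\cE)\le2(f_w-f_u-2f_v)+O(\beta+\eta Q).
\]
We have $|(I+P)f|=\eta|Xh|\le3\eta PS$, and so $\|f\|_\infty\le3\eta$ by \eqref{eq:killed}. Consequently,
\[
\sE[f_w-f_u-2f_v]=\big((P-2I)(I+P)f\big)_v+O(\eta\kappa)=O(\eta\bar\kappa).
\]
Again the claim follows from \eqref{eq:EQ}.
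\end{proof}

Let $H:=1+2C\eta+B\cE$, so that $1+2C\eta\le H\le3+B$. By assumption,
\[
Y'\le H-C\eta S'_w+B(\cE'-\cE)-\rho'_w .
\]
Note that $e^{-\psi_w}S'_w=S_w$ and $e^{-\psi_w}\ge1/2$. Hence Claims~\ref{cl:gain} and~\ref{cl:energy} yield
\begin{align*}
\kappa+\sE[e^{-\psi_w}Y']
&\le H-(H-1)\kappa-C\eta\,\sE[S_w]-R-\tfrac12R'+O_B(\eta(\bar\kappa+R+R'))\\
&\le H-C\eta\big(2\kappa+\sE[S_w]\big)-\tfrac12R+O_B(\eta\bar\kappa).
\end{align*}
We have $R/2\ge\rho_v$. Moreover, $\sE[S_w]\ge(P^2S)_v-2\eta S_v$, and so $2\kappa+\sE[S_w]\ge S_v+\bar\kappa/2$. Substituting into \eqref{eq:jensen}, we obtain
\[
Y\le Y^*-\tfrac12C\eta\bar\kappa+O_B(\eta\bar\kappa).
\]
The lemma follows by choosing $C$ large in terms of $B$ and then $\eta_B$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We first show that there are absolute constants $C_0$ and $0<\eps_1\le1/C_0$ such that every $\eps$-fine weighted graph with $\eps\le\eps_1$ satisfies
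\begin{equation}\label{eq:lower}
1/p(V,v)\le1+C_0\eps\qquad\text{for all }v\in V.
\end{equation}
We proceed by induction on $|V|$. Put $\eta:=3\eps$ and call a state \emph{tame} if $\|\varphi\|_\infty\le1$. The multiplicities of a tame state are $\eta$-light, because $X_{yz}\le\eps S_yt_z$. The constants in the next two claims do not depend on $C_0$.

\begin{claim}\label{cl:apriori}
There is an absolute constant $K_0$ such that $Y(A,v)\le K_0$ for every tame state with $A\ne V$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose first that (F1) holds and let $\sigma:=\min_ys_y$. Then $X_{yz}\le8\eps\sigma$ and $S_y\ge\sigma/3$. Recall that $Y(A,v)$ is the value of $1/p(A,v)$ for the weights $(X,S)$. If $\sigma>1/16$, then \eqref{eq:rec} gives $Y(A,v)\le S_v+\sum_{u\in A}X_{vu}/S_u\le49$.

Otherwise, let $\gamma:=1-8\sigma\ge1/2$ and define a weighted graph on $A$ by
\[
\tilde x_{yz}:=\gamma X_{yz},\qquad\tilde s_y:=1-\sum_{z\in A}\tilde x_{yz}=8\sigma+\gamma(S_y+X_{yv}).
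\]
It satisfies (F1) with the same $\eps$. By induction, its value of $1/p(A,v)$ is at most $2$. So this value is at most $2\sqrt2$ for the rescaled weights $(X,\gamma^{-1/2}\tilde s)$. As $S_y/2\le\gamma^{-1/2}\tilde s_y\le40S_y$, Lemma~\ref{lm:compare}(i) shows that $Y(A,v)\le120$.

Now suppose that (F2) holds. Let $\eta_*$ be the constant $\eta_B$ of Lemma~\ref{lm:step} for $B=0$, and multiply all $s_y$ by $K:=\eta_*^{-1/2}$. In the new weighted graph every scaling satisfies $t_z\le1/(Ks_z)$. Thus $X_{yz}\le t_ys_y/K=\eta_*S_y$, so every vector of multiplicities is $\eta_*$-light. Lemma~\ref{lm:step} (with $B=0$ and $\eta_*$ in place of $\eta$) and induction on $|A|$ show that $Y\le Y^*\le3$ at all states of the new weighted graph. By Lemma~\ref{lm:compare}(i), we have $Y\le3K^2$ in the original one.
\end{proof}

\begin{claim}\label{cl:tame}
There is an absolute constant $0<c<1$ such that all successors of a tame state with $\cE\le c$ are tame.
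\end{claim}

\begin{proof}[Proof of Claim]
Since $s_y+\sum_zx_{yz}=1$, equation \eqref{eq:scaling} gives
\[
e^{-\varphi_y}-1=\sum_{z\in A}x_{yz}(e^{\varphi_z}-1)-\sum_{z\notin A}x_{yz}+x_{yv}t_v .
\]
As $x_{yz}\le\eps s_z$, we have $\sum_{z\in A}x_{yz}|\varphi_z|\le(\sum_{z\in A}x_{yz}\varphi_z^2)^{1/2}\le\cE^{1/2}$ and $\sum_{z\notin A}x_{yz}\le\cE$. So the right-hand side is $O(c^{1/2}+\eps)$. For small $c$ and $\eps$ this implies $\|\varphi\|_\infty\le1/2$. The claim follows from Lemma~\ref{lm:compare}(ii).
\end{proof}

Let $B:=K_0/c$ and let $C$ be given by Lemma~\ref{lm:step}. We show by induction on $|A|$ that $Y\le Y^*$ at every tame state with $A\ne V$. If $\cE>c$, then $Y^*\ge1+K_0-4\eta\ge Y$ by Claim~\ref{cl:apriori}. If $\cE\le c$, then Claim~\ref{cl:tame} and Lemma~\ref{lm:step} apply.

Now consider a state $(V,v)$. The vector $\one_V$ is $\eta$-light and its scaling is $\one_V$. We apply Lemmas~\ref{lm:compare}(ii) and~\ref{lm:perturb} to it with $\Delta=\delta_v$, noting that $Q\lesssim\eta$. This shows that $(V,v)$ satisfies $\|\varphi\|_\infty\le2\eta$ and $\cE\lesssim\eta^2$. So Claim~\ref{cl:tame} and Lemma~\ref{lm:step} apply once more, and
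\[
1/p(V,v)=Y(V,v)/t_v\le e^{2\eta}\big(1+2C\eta+O(B\eta^2)\big).
\]
As $B$ and $C$ do not depend on $C_0$, this proves \eqref{eq:lower} for large $C_0$ and small $\eps_1$.

To finish, let $T\subseteq V$ and $v\notin T$, where $\gamma:=\eps(|T|+1)$ is sufficiently small. By Lemma~\ref{lm:compare}(ii), the scaling of $\one_{V\setminus T}$ has all entries $e^{O(\gamma)}$. The corresponding weights $(X,S)$, restricted to $V\setminus T$, are therefore $2\eps$-fine. So \eqref{eq:lower} gives $p(V\setminus T,v)\ge e^{-O(\gamma)}$. Using this bound for $T\cup\{v\}$ in \eqref{eq:rec}, we also get
\[
\frac1{p(V\setminus T,v)}\ge e^{-O(\gamma)}\Big(1-\sum_{u\in T}x_{vu}\Big)\ge e^{-O(\gamma)}.
\]
Thus $p(V\setminus T,v)=e^{O(\gamma)}$. The theorem follows by deleting vertices one at a time.
\end{proof}

\subsection{Proof of Theorems \ref{thm:edge}, \ref{thm:poisson}, and \ref{thm:all}}\label{sec:derive}

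We begin with Theorem~\ref{thm:all}, where the size of the matching is not prescribed.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $x$ be the adjacency matrix of $G$ and let $s:=\one_V$. The two probabilities are $Z(V-v)/Z(V)$ and $Z(V\setminus\{u,v\})/Z(V)$, and $t$ is the scaling of $\one_V$. We have $S=t$ and $X_{yz}\le S_yS_z\le\tau S_y$, so $(X,S)$ is $\tau$-fine. If $\tau\le\eps_0/2$, we are done by Theorem~\ref{thm:weighted}.

Otherwise, it suffices to prove both formulas up to a constant factor. Multiply $s$ by $(2/\eps_0)^{1/2}$. The rescaled weights are now $(\eps_0/2)$-fine, so Theorem~\ref{thm:weighted} applies to them. By Lemma~\ref{lm:compare}(i), the two ratios and the entries of $t$ have changed by at most a constant factor.
\end{proof}

From now on, $G$ is a $d$-regular graph on $n$ vertices. For $0<\sigma<1$, give each edge weight $(1-\sigma)/d$ and each vertex weight $\sigma$. These weights satisfy (F1) with $\eps=1/(\sigma d)$. Let $\bP_\sigma$ be the distribution on all matchings of $G$ which is proportional to the terms of $Z(V)$. Conditioned on $|M|=k$, it is uniform on $\cM_k(G)$.

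Given a matching $F$ of $G$ and a set $T\subseteq V(G)\setminus V(F)$, let $\mathcal A(F,T)$ be the event that $F\subseteq M$ and $T\cap V(M)=\emptyset$. If $\ell:=2|F|+|T|\le\eps_0\sigma d$, then Theorem~\ref{thm:weighted} gives
\begin{equation}\label{eq:gibbs}
\bP_\sigma[\mathcal A(F,T)]=\exp\Big(O\Big(\frac{\ell^2}{\sigma d}\Big)\Big)\Big(\frac{1-\sigma}{d}\Big)^{|F|}\sigma^{|T|}.
\end{equation}
In particular, whenever $\sigma d$ is large,
\begin{equation}\label{eq:mean}
\bE_\sigma[n-2|M|]=(\sigma+O(1/d))\,n .
\end{equation}

To condition on $|M|$, we use the theorem of Heilmann and Lieb~\cite{HL}. It states that for every graph $H$, the roots $\theta_j$ of the matching polynomial $\sum_k(-1)^k|\cM_k(H)|\theta^{|V(H)|-2k}$ are real and are interlaced by the roots for $H-v$, for each vertex $v$. The roots are symmetric about $0$. Put $\zeta:=\sigma\sqrt{d/(1-\sigma)}$. With the weights above, the size of a random matching of any graph $H$ is therefore distributed as a sum of independent Bernoulli variables, and
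\begin{equation}\label{eq:roots}
\bE_\sigma|M|=\frac12\sum_j\frac{\theta_j^2}{\zeta^2+\theta_j^2},\qquad
\Var_\sigma|M|=\frac12\sum_j\frac{\zeta^2\theta_j^2}{(\zeta^2+\theta_j^2)^2}=-\frac\zeta2\,\frac{\mathrm d}{\mathrm d\zeta}\bE_\sigma|M| .
\end{equation}
As functions of $\theta_j$, the summands have supremum and total variation $O(1)$. By interlacing, deleting a vertex thus changes the mean and the variance by $O(1)$.

Suppose that $\sigma\le3/4$ and $\sigma d$ is large. As the parameter runs from $\sigma/2$ to $\sigma$, the number $\zeta$ varies by a bounded factor, and hence so does the variance. Meanwhile, the mean for $G$ changes by $\Omega(\sigma n)$, by \eqref{eq:mean}. So \eqref{eq:roots} implies that $G$ satisfies
\begin{equation}\label{eq:var}
\Var_\sigma|M|\gtrsim\sigma n .
\end{equation}

We also need a standard local limit theorem.

\begin{lm}\label{lm:llt}
Let $J$ be a sum of independent Bernoulli variables with $\Var J=\nu\ge1$, and let $k$ be an integer with $|k-\bE J|\le K$. Then $\bP[J=k]=(1+O_K(1/\nu))(2\pi\nu)^{-1/2}$.
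\end{lm}

\begin{proof}
Let $\chi(\theta):=\bE e^{i\theta(J-k)}$. Treating each summand separately, we see that $|\chi(\theta)|\le e^{-\nu(1-\cos\theta)}$. For $|\theta|\le1/2$, we also see that $\log|\chi(\theta)|=-\nu\theta^2/2+O(\nu\theta^4)$ and that $\chi(\theta)$ has argument $O(K|\theta|+\nu|\theta|^3)$. In this range,
\[
\operatorname{Re}\chi(\theta)=e^{-\nu\theta^2/2}+O_K\big(e^{-\nu\theta^2/4}(\theta^2+\nu\theta^4+\nu^2\theta^6)\big).
\]
The lemma follows from $\bP[J=k]=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{Re}\chi(\theta)\,\mathrm d\theta$.
\end{proof}

\begin{lm}\label{lm:fixed}
For every $\ell$, there exists $C_\ell$ such that the following holds. Let $k$ be an integer with $s:=1-2k/n\in[C_\ell/d,1/2]$. Then $\cM_k(G)\neq\emptyset$. Moreover, if $M\sim U(\cM_k(G))$ and $2|F|+|T|\le\ell$, then
\[
\bP[\mathcal A(F,T)]=\Big(1+O_\ell\Big(\frac1{sd}\Big)\Big)\Big(\frac{1-s}d\Big)^{|F|}s^{|T|}.
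\]
\end{lm}

\begin{proof}
By \eqref{eq:mean} and continuity, there exists $\sigma=s+O(1/d)$ with $\bE_\sigma|M|=k$. Let $\nu:=\Var_\sigma|M|$. By \eqref{eq:var}, we have $\nu\gtrsim sn\ge sd$, and so $\bP_\sigma[|M|=k]>0$ by Lemma~\ref{lm:llt}.

Conditioned on $\mathcal A:=\mathcal A(F,T)$, the matching $M\setminus F$ is the random matching of $G-V(F)-T$ with the same weights. Its size has mean $k+O(\ell)$ and variance $\nu+O(\ell)$. Two applications of Lemma~\ref{lm:llt} give
\begin{equation}\label{eq:condition}
\frac{\bP_\sigma[\mathcal A\mid|M|=k]}{\bP_\sigma[\mathcal A]}=\frac{\bP_\sigma[|M|=k\mid\mathcal A]}{\bP_\sigma[|M|=k]}=1+O_\ell\Big(\frac1{\sigma n}\Big).
\end{equation}
Together with \eqref{eq:gibbs}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Apply Lemma~\ref{lm:fixed} with $(F,T)=(\{e\},\emptyset)$ and with $(F,T)=(\emptyset,\{v\})$.
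\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\mu:=(1-s)e(N)/d=O(1)$ and fix $j\ge1$. There are $e(N)^j-o(d^j)$ ordered $j$-tuples of disjoint edges in $N$. By Lemma~\ref{lm:fixed}, the $j$th factorial moment of $|M\cap E(N)|$ is therefore $\mu^j+o(1)$. Along every subsequence on which $\mu$ converges, the method of moments gives convergence to the corresponding Poisson distribution. For integer-valued random variables this implies convergence in total variation.
\end{proof}

\section{Conclusion}

We have shown that a random matching which leaves a proportion $s\gg1/d$ of the vertices uncovered has asymptotically the same vertex and edge probabilities in all $d$-regular graphs. We end by showing that this range is optimal and by recording two further consequences.

\subsection{Sharpness}\label{sec:sharp}

The error term in Theorem~\ref{thm:edge} cannot be improved for edges, even in bipartite graphs.

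\begin{prop}
There are absolute constants $c,C>0$ such that, whenever $C/d\le\sigma\le c$, there exist a $d$-regular bipartite graph $G$, an edge $e$ of $G$, and an integer $k$ for which $s:=1-2k/|V(G)|=\sigma+O(1/d)$ and $M\sim U(\cM_k(G))$ satisfies
\[
\bP[e\in M]\le\Big(1-\frac c{sd}\Big)\frac{1-s}d .
\]
\end{prop}

\begin{proof}
Let $x:=(1-\sigma)/d$ and consider $\bP_\sigma$ on $K_{d,d}$. Let $J$ be the number of uncovered vertices in one class. The matchings with $J=j$ have total weight $\binom dj^2(d-j)!\,x^{d-j}\sigma^{2j}$. Comparing consecutive values of $j$, we obtain $\bE J^2=(\sigma^2/x)(d-\bE J)$. With $p:=p(V,v)$, we have $\bE J=\sigma dp$, and this identity becomes
\[
(1-p)\Big(1+p+\frac{\sigma}{1-\sigma}\Big)=\frac{\Var J}{(\sigma d)^2}.
\]
By \eqref{eq:var}, it follows that
\begin{equation}\label{eq:Kdd}
1-p\gtrsim\frac1{\sigma d}.
\end{equation}
Let $q:=Z(V\setminus\{u,v\})/Z(V)$ for an edge $uv$ of $K_{d,d}$. By Theorem~\ref{thm:weighted}, both $p$ and $q$ lie in $[1/2,2]$.

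Take two copies of $K_{d,d}$ containing edges $u_1v_1$ and $u_2v_2$, respectively. Replace these edges by $e:=u_1v_2$ and $u_2v_1$. In the resulting graph,
\[
\bP_\sigma[e\in M]=\frac{xp^2+x^2q^2}{(1-xq)^2+2xp^2+x^2q^2}=(1+O(1/d))\,xp^2 .
\]
Let $G$ consist of at least $d$ disjoint copies of this graph, and let $k$ be an integer nearest to $\bE_\sigma|M|$. Then $s=\sigma+O(1/d)$ by \eqref{eq:mean}. As in \eqref{eq:condition}, conditioning on $|M|=k$ changes the probability of $e\in M$ by a factor $1+O(1/d)$. For small $c$, the result follows from \eqref{eq:Kdd}.
\end{proof}

When $d\sigma^2=1-\sigma$, the distribution $\bP_\sigma$ is uniform on all matchings and the constant vector $\sigma$ solves \eqref{eq:intro}. So \eqref{eq:Kdd} also shows that the error term in Theorem~\ref{thm:all} is best possible.

\subsection{Roots of the matching polynomial}

Near the origin, the roots of the matching polynomial of every regular graph have the density $n/(\pi\sqrt d)$ predicted by the semicircle law. This holds on every scale larger than $d^{-1/2}$, which is the scale at which only boundedly many roots are predicted for $K_{d+1}$.

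\begin{cor}
Suppose that $h\sqrt d\to\infty$ and $h/\sqrt d\to0$. Then the matching polynomial of any $d$-regular graph on $n$ vertices has $(1+o(1))\frac{2hn}{\pi\sqrt d}$ roots in $[-h,h]$, counted with multiplicity.
\end{cor}

\begin{proof}
Let $\mu$ be the measure which gives mass $\sqrt d/(hn)$ to each point $\theta_j/h$. Fix $y>0$ and choose $\sigma$ such that $\zeta=yh$. Then $\sigma=(1+o(1))yh/\sqrt d$ and $\sigma d\to\infty$. By \eqref{eq:mean} and \eqref{eq:roots}, we have $\int y(y^2+\theta^2)^{-1}\,\mathrm d\mu(\theta)\to1$. So every vague subsequential limit $\mu_\infty$ satisfies $by+\int y(y^2+\theta^2)^{-1}\,\mathrm d\mu_\infty(\theta)=1$ for some $b\ge0$ and all $y>0$. This forces $b=0$. As $\mu_\infty$ is symmetric, Stieltjes inversion shows that it has constant density $1/\pi$.
\end{proof}

\subsection{Almost regular graphs}

Suppose that all degrees of $G$ are $(1\pm f)d$, where $f\le\sigma/2$ and $\sigma d$ is large, and define $\bP_\sigma$ as before. If we replace the weight of each vertex $v$ by $1-(1-\sigma)d_G(v)/d=\sigma\pm f$, then we obtain a $2/(\sigma d)$-fine weighted graph. Theorem~\ref{thm:weighted} and Lemma~\ref{lm:compare}(i) then show that $\bP_\sigma[v\notin V(M)]=\sigma+O(f+1/d)$ for every vertex $v$.

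Finally, the alternatives (F1) and (F2) were needed only in Claim~\ref{cl:apriori}. We do not know whether Theorem~\ref{thm:weighted} holds under the sole assumptions that $s_y+\sum_zx_{yz}=1$ and $x_{yz}\le\eps s_y$ for all $y,z$.

\end{document}
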